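\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\bs}[1]{\mathbf{#1}}

\begin{document}

\title{A Tree Coding Proof of the Capacity-Distortion Theorem for Joint State and Message Communications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short, self-contained proof is given for the capacity-distortion (C-D) function of a memoryless channel whose transmitter has strictly causal noisy state information and feedback, a result due to Li, Chen, Andrei, Djuhera, M\"onich and Boche. The encoder walks down a randomly labeled tree, and the decoder applies one threshold test to the edges. The true path passes by the law of large numbers. A node off that path has exponentially few passing edges on average, because a probability distribution sums to one. No typical sets, covering or packing lemmas, binning, description rate or terminating block are needed. In the converse, the estimator of the given code serves as the auxiliary random variable, so no concavity argument or cardinality reduction is required. The zero-rate endpoint and the attainment of the maximum are also proved.
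\end{abstract}

\begin{IEEEkeywords}
Joint state and message communications, capacity-distortion function, tree codes, exponential race.
\end{IEEEkeywords}

\section{Introduction}

A receiver in joint state and message communications (JSMC) has to recover a message and reconstruct the channel state from the same output sequence. A transmitter that observes past states can help with the second task, but it spends rate in doing so. The capacity-distortion (C-D) function gives the largest message rate that is compatible with a prescribed estimation error.

This function was found in \cite{zhang} for a transmitter without state information, in \cite{ckm} for strictly causal and causal state information, and in \cite{bross} with output feedback added. A related coordination problem with noisy feedback is treated in \cite{treust}. Li \emph{et al.} \cite[Theorem~1]{li} determine the C-D function when the transmitter sees a noisy version of the state and an arbitrary function of the output. That theorem is the subject of this paper.

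The existing achievability proofs compress the observations of one block into an index and transmit it in the next block. The scheme in \cite{ckm} uses a channel code and a binned Wyner-Ziv code. It has two auxiliary rates, and its analysis invokes the covering, conditional typicality and packing lemmas. The scheme in \cite{li} avoids binning by decoding backward. It keeps one auxiliary rate and the covering and packing steps, and it appends a block with a separate code to start the decoder. For the converse, \cite{li} refers to an adaptation of \cite{bross}.

We give a proof in which no index is formed. The codeword of each block is a random function of the message and all earlier state descriptions. Once a hypothesis of the decoder is wrong, the rest of it is therefore independent of the received sequence, and one estimate disposes of wrong messages and wrong descriptions alike. The only information constraint that appears is the one in the theorem. Achievability uses the weak law of large numbers, the union bound and a one-line integral. The converse uses Fano's inequality and the chain rule.

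Several ingredients are borrowed. Sampling by an exponential race is the finite case of the Poisson functional representation of Li and El Gamal \cite{sfrl}. Its use in place of covering and packing is due to Li and Anantharam \cite{pml} and was extended to acyclic networks in \cite{liu}. These works are the closest in technique, although their matching and refinement lemmas are not needed here. Threshold decoding is classical \cite{shannon}. Sorting errors by the point where they leave the true path comes from tree coding \cite{wozencraft,sahai}, and it was applied across relay blocks in \cite{kang}. Sending one long message and decoding all blocks together without binning follows noisy network coding \cite{nnc}. Function-valued auxiliary variables were used for the Wyner-Ziv problem in \cite{dupuis}. The contribution here is to combine the race and the tree through the test \eqref{eq:test}, and the resulting proof of the theorem.

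\section{Notation and Preliminaries}

All alphabets are finite, as in \cite[Theorem~1]{li}, and logarithms are to base $2$. We write $[N]=\{1,\dots,N\}$, $X_i^j=(X_i,\dots,X_j)$ and $X^j=X_1^j$. Bold letters denote blocks of length $n$, and $P^n$ is the $n$-fold product of a distribution or kernel $P$. Conditional distributions are defined arbitrarily when the condition has probability zero.

A \emph{clock} is an exponential random variable of mean one. Given a distribution $p$ on a finite set and independent clocks $T(v)$, the \emph{winner of the race for $p$} is the $v$ that minimizes $T(v)/p(v)$ over the support of $p$. Ties have probability zero and are broken in a fixed order. The following fact is standard; see, e.g., \cite{sfrl}.

\begin{lemma}\label{lem:race}
For every $v$ and every $t\ge0$,
\begin{equation}
\Pr\{v\text{ wins and }T(v)>t\,p(v)\}=p(v)e^{-t}.
\end{equation}
In particular, the winner has distribution $p$.
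\end{lemma}
\begin{proof}
Assume $p(v)>0$. The ratio $T(v)/p(v)$ has density $p(v)e^{-p(v)\tau}$, and all other ratios exceed $\tau$ with probability $e^{-(1-p(v))\tau}$. The probability in question is thus $\int_t^\infty p(v)e^{-\tau}\,d\tau$.
\end{proof}

\section{Point-to-Point Channel}

\subsection{Channel Model}

The state $S$ and the side information $S_T$ are drawn memorylessly from $P_{SS_T}$. The channel is $P_{Y|XS}$ and the feedback is $Z=\phi(Y)$. We collect the transmitter's observations in $A=(S_T,Z)$ and put
\begin{equation}\label{eq:W}
W(s,a,y|x)\triangleq P_{SS_T}(s,s_T)\,P_{Y|XS}(y|x,s)\,\ind{z=\phi(y)},\qquad a=(s_T,z).
\end{equation}
Given the message and the entire past, $(S_i,A_i,Y_i)$ has distribution $W(\cdot|X_i)$. The message $M$ is uniform on $\mc M=[\lceil2^{NR}\rceil]$ with $R\ge0$. A code of length $N$ has three parts:
\begin{enumerate}
\item encoding functions $X_i=f_i(M,A^{i-1})$, $i\in[N]$;
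\item a message decoder $\hat M=f_d(Y^N)$;
\item state estimators $\hat S_i=h_i(Y^N)$, $i\in[N]$.
\end{enumerate}
Let $d:\mc S\times\hat{\mc S}\to[0,\infty)$ be a distortion function with largest value $d_{\max}$. The performance of the code is measured by
\begin{equation}
P_e^{(N)}=\Pr\{\hat M\ne M\},\qquad D^{(N)}=\frac1N\sum_{i=1}^N\E[d(S_i,\hat S_i)].
\end{equation}

\subsection{Main Results}

\begin{definition}
The pair $(R,D)$ is \emph{achievable} if some sequence of rate-$R$ codes satisfies $P_e^{(N)}\to0$ and $\limsup_N D^{(N)}\le D$. The C-D function is $C(D)=\sup\{R:(R,D)\text{ is achievable}\}$.
\end{definition}

\begin{remark}\label{rem:closed}
If $(R,D+\epsilon)$ is achievable for every $\epsilon>0$, then so is $(R,D)$. It suffices to let $\epsilon$ decrease to zero slowly enough with $N$.
\end{remark}

Let $\mc P_D$ consist of the triples $(X,V,h)$, with $V$ on any finite alphabet $\mc V$, for which
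\begin{equation}\label{eq:law}
P(s,a,x,v,y)=P_X(x)\,W(s,a,y|x)\,P_{V|XA}(v|x,a)
\end{equation}
and $\E[d(S,h(X,V,Y))]\le D$. This is the set $\mc P_D$ of \cite{li}. Since $Z$ is a function of $Y$, the objective in \cite{li} can be written as
\begin{equation}
J\triangleq I(X;Y)-I(V;S_T|X,Y)=I(X;Y)-I(V;A|X,Y).
\end{equation}
It is the mean of the information density
\begin{equation}\label{eq:density}
\imath(a,x,v,y)\triangleq\log\frac{P_{XV|Y}(x,v|y)}{P_X(x)\,P_{V|XA}(v|x,a)},
\end{equation}
which is finite on the support of $P$. Indeed, \eqref{eq:law} gives $H(V|X,A)=H(V|X,A,Y)$, so that
\begin{equation}\label{eq:mean}
\E[\imath(A,X,V,Y)]=H(X)+H(V|X,A,Y)-H(X|Y)-H(V|X,Y)=J.
\end{equation}

\begin{theorem}[{\cite[Theorem~1]{li}}]\label{thm:main}
Some rate $R\ge0$ is achievable at distortion $D$ if and only if some triple in $\mc P_D$ has $J\ge0$. For every such $D$,
\begin{equation}\label{eq:main}
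C(D)=\max_{(X,V,h)\in\mc P_D}\ I(X;Y)-I(V;S_T|X,Y).
\end{equation}
\end{theorem}

The first sentence of the theorem spells out the range on which $C(D)$ is defined, written $D\ge D_{\min}$ in \cite{li}.

\begin{proof}
Let $\mc P_D^*\subseteq\mc P_D$ contain the triples in which $\mc V=\hat{\mc S}^{\mc Y}$ is the set of maps from $\mc Y$ to $\hat{\mc S}$ and $h(x,v,y)=v(y)$. Appendices~\ref{app:ach} and~\ref{app:conv}, respectively, prove the following.
\begin{enumerate}
\item If a triple in $\mc P_D$ has $J\ge0$, then $(0,D)$ is achievable and $C(D)\ge J$.
\item If $(R,D)$ is achievable, then some triple in $\mc P_D^*$ has $J\ge R$.
\end{enumerate}
Together these give the first assertion. The set $\mc P_D^*$ is a compact set of pairs $(P_X,P_{V|XA})$ on which $J$ is continuous. Hence
\begin{equation*}
\sup_{\mc P_D}J\le C(D)\le\max_{\mc P_D^*}J\le\sup_{\mc P_D}J,
\end{equation*}
which proves \eqref{eq:main} and shows that the maximum is attained.
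\end{proof}

The code behind the first statement can be read off from \eqref{eq:density}. The denominator is the rule by which the encoder produces a codeword and then a description. The numerator is the decoder's distribution for the same pair. For any $r<J$, the test \eqref{eq:test} accepts the encoder's choices with high probability, while a false node has at most $2^{-nr}$ accepted children on average. A wrong message has to survive all $B$ blocks, and this is unlikely for all wrong messages together when $R<r$. A wrong description is eliminated within a number $k$ of blocks that does not depend on $B$. Only the last $k$ descriptions remain in doubt, and their share of the distortion vanishes as $B$ grows.

\begin{remark}
The special form \eqref{eq:W} is used only to replace $A$ by $S_T$ in $J$. The proof therefore applies to any finite kernel $W$, and in particular to noisy feedback, with objective $I(X;Y)-I(V;A|X,Y)$.
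\end{remark}

\subsection{Examples}

\subsubsection{No State Description}
If $V$ is constant, the tree of each message is a single path. The scheme is then an ordinary random code with a randomized threshold decoder, and $J=I(X;Y)$ as in \cite{zhang}.

\subsubsection{Lossless State Description}
Let $Y=X$ be a uniform bit, and take $V=S_T=S$. Then $J=1-H(S)$. Each race is won by the observed state block, so each codeword is a random hash of the message and the past states. The test \eqref{eq:test} requires the hash to match the received block and the clock of a candidate state block $\bs v$ to be at most $2^{n(1-r)}P_S^n(\bs v)$. A false node matches with probability $2^{-n}$ and then has at most $2^{n(1-r)}$ accepted children on average.

\section{Conclusion}

The point-to-point C-D theorem follows from one random tree code with one test, together with a chain-rule converse. The simplification is in the proof: the decoder searches an exponentially large tree, and no claim about computational cost is made. The inner and outer bounds of \cite{li} for broadcast and multiple access channels are separate results and are not treated here.

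\appendices

\section{Proof of Achievability}\label{app:ach}

Fix a triple in $\mc P_D$ with $J>0$; the case $J=0$ is handled at the end. Let $0\le R<r<J$ and $\epsilon>0$. Choose integers $B>k\ge1$ such that
\begin{equation}\label{eq:param}
kr>\log|\mc V|,\qquad k\,d_{\max}/B\le\epsilon.
\end{equation}
They stay fixed as $N\to\infty$. We use $B$ blocks of length $n=\lfloor N/B\rfloor$. Fewer than $B$ channel uses are left over, and there the input and the estimate are arbitrary.

\subsection{Codebook Generation}

A node of depth $b\in\{0,\dots,B\}$ is a string $u=(m,\bs v_1,\dots,\bs v_b)$ with $m\in\mc M$ and $\bs v_j\in\mc V^n$. The messages are the roots. A node $u$ of depth less than $B$ has an edge to the child $(u,\bs v)$ for every $\bs v\in\mc V^n$. Its \emph{label} consists of a codeword $\bs X(u)\sim P_X^n$ and a clock $T(u,\bs v)$ for each of these edges. All codewords and clocks are drawn independently.

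\subsection{Encoding}

The encoder starts at the root $U_0=M$. In block $b\in[B]$, it sends $\bs X_b=\bs X(U_{b-1})$ and observes $\bs A_b$. It then runs the race for
\begin{equation*}
p_b=P_{V|XA}^n(\cdot|\bs X_b,\bs A_b)
\end{equation*}
with the clocks $T(U_{b-1},\cdot)$, calls the winner $\bs V_b$, and moves to $U_b=(U_{b-1},\bs V_b)$. This rule is strictly causal, and it is deterministic given the labels. We call $U_0,\dots,U_B$ the \emph{true path}.

\subsection{Decoding}

Let $\bs Y_b$ be the output in block $b$. The edge from a node $u$ of depth $b-1$ to $(u,\bs v)$ \emph{passes} if
\begin{equation}\label{eq:test}
T(u,\bs v)\le2^{-nr}\,\frac{P_{XV|Y}^n(\bs X(u),\bs v|\bs Y_b)}{P_X^n(\bs X(u))}.
\end{equation}
A path passes if all its edges do. The decoder takes the first passing path from a root to depth $B$ in some fixed order, or a default path if there is none. It outputs the root as $\hat M$ and sets $\hat S_i=h(\hat X_i,\hat V_i,Y_i)$, where $\hat X_i$ and $\hat V_i$ are the codeword and description letters along that path.

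\subsection{Analysis}

Let $\Theta$ record $M$ and the blocks $(\bs S_b,\bs A_b,\bs X_b,\bs V_b,\bs Y_b)$, $b\in[B]$. A value $\theta$ determines the true path $u_0,\dots,u_B$ and the distributions $p_b$, and
\begin{equation}\label{eq:factor}
\begin{split}
\Pr\{\Theta=\theta\mid\text{labels}\}=\frac1{|\mc M|}\prod_{b=1}^B\ &\ind{\bs X(u_{b-1})=\bs x_b}\,W^n(\bs s_b,\bs a_b,\bs y_b|\bs x_b)\\
&\cdot\ind{\bs v_b\text{ wins the race for }p_b\text{ at }u_{b-1}}.
\end{split}
\end{equation}
The $b$th factor involves no label other than that of $u_{b-1}$. This has two consequences.
\begin{itemize}
\item[(a)] Averaging \eqref{eq:factor} over the labels and using Lemma~\ref{lem:race} shows that the letters $(S_i,A_i,X_i,V_i,Y_i)$, $i\in[nB]$, are exactly i.i.d.\ with law \eqref{eq:law}.
\item[(b)] By Bayes' rule, the labels remain independent given $\Theta=\theta$. Those off the true path keep their original law, and the clocks at $u_{b-1}$ are conditioned only on $\bs v_b$ winning the race for $p_b$.
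\end{itemize}

\subsubsection{The True Path}
Let $\mc E_1$ be the event that the true path does not pass, and let $\imath_b$ be the sum of $\imath(A_i,X_i,V_i,Y_i)$ over block $b$. By \eqref{eq:density}, the $b$th true edge fails \eqref{eq:test} exactly when
\begin{equation*}
T(U_{b-1},\bs V_b)>2^{\imath_b-nr}\,p_b(\bs V_b).
\end{equation*}
By (b) and Lemma~\ref{lem:race}, this has probability $\exp(-2^{\imath_b-nr})$ given $\Theta$. By (a), \eqref{eq:mean} and the weak law of large numbers, $\imath_b/n\to J>r$ in probability. Hence, by bounded convergence,
\begin{equation}
\Pr(\mc E_1)\le B\,\E\big[\exp(-2^{\imath_1-nr})\big]\to0.
\end{equation}

\subsubsection{The False Paths}
Condition on $\Theta=\theta$, and let $u$ be a node of depth $b-1$ off the true path. A clock is at most $t$ with probability $1-e^{-t}\le t$. By (b), the expected number of passing edges out of $u$ is therefore at most
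\begin{equation}\label{eq:key}
\sum_{\bs x:\,P_X^n(\bs x)>0}\ \sum_{\bs v}P_X^n(\bs x)\,2^{-nr}\,\frac{P_{XV|Y}^n(\bs x,\bs v|\bs y_b)}{P_X^n(\bs x)}\le2^{-nr}.
\end{equation}
All descendants of $u$ are also off the true path, and distinct nodes have independent labels. By induction on $\ell$, the expected number of passing paths of $\ell$ edges descending from $u$ is at most $2^{-n\ell r}$.

Let $\mc E_2$ be the event that some passing path from a root to depth $B$ misses $U_{B-k}$. Consider the first node of such a path that is off the true path. There are two possibilities:
\begin{itemize}
\item It is one of at most $2^{NR}$ wrong roots, and $B$ passing edges follow it.
\item It is one of at most $B|\mc V|^n$ siblings of $U_1,\dots,U_{B-k}$, and at least $k$ passing edges follow it.
\end{itemize}
The union bound, averaged over $\theta$, gives
\begin{equation}
\Pr(\mc E_2)\le2^{NR}\,2^{-nBr}+B|\mc V|^n\,2^{-nkr}\to0,
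\end{equation}
where we used $R<r$, $nB>N-B$ and \eqref{eq:param}.

\subsubsection{The Distortion}
Let $\mc E_3$ be the event that $\sum_{i=1}^{nB}d(S_i,h(X_i,V_i,Y_i))>N(D+\epsilon)$. By (a) and the weak law of large numbers, $\Pr(\mc E_3)\to0$.

Outside $\mc E=\mc E_1\cup\mc E_2\cup\mc E_3$, the decoded path contains $U_{B-k}$. Thus $\hat M=M$, and $\hat S_i=h(X_i,V_i,Y_i)$ throughout the first $B-k$ blocks. The remaining positions number at most $nk+B$. For each $N$, fix labels for which the conditional probability of $\mc E$ is at most $\Pr(\mc E)$. By \eqref{eq:param}, the resulting deterministic codes satisfy
\begin{equation}
P_e^{(N)}\le\Pr(\mc E)\to0,\qquad D^{(N)}\le D+2\epsilon+d_{\max}\big(B/N+\Pr(\mc E)\big).
\end{equation}
By Remark~\ref{rem:closed}, $(R,D)$ is achievable for every $0\le R<J$.

\subsection{The Zero-Rate Endpoint}

It remains to show that $(0,D)$ is achievable when $J=0$.

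Suppose first that $I(V;A|X,Y)>0$. Replace $V$ by a new erasure symbol with probability $\epsilon\in(0,1)$, independently of everything else, and extend $h$ arbitrarily. This multiplies $I(V;A|X,Y)$ by $1-\epsilon$, so the new triple has $J>0$ and lies in $\mc P_{D+\epsilon d_{\max}}$. The case already proved and Remark~\ref{rem:closed} give the claim.

Suppose now that $I(V;A|X,Y)=0$. Since $I(V;S|X,Y,A)=0$ by \eqref{eq:law}, $V$ and $S$ are independent given $(X,Y)$. Let $g(x,y)$ minimize $\E[d(S,\hat s)|X=x,Y=y]$ over $\hat s$. Then
\begin{equation*}
\E[d(S,g(X,Y))]\le\E[d(S,h(X,V,Y))]\le D,
\end{equation*}
so some input letter $x$ has $\E[d(S,g(x,Y))|X=x]\le D$. Sending this letter at all times and estimating $\hat S_i=g(x,Y_i)$ achieves $(0,D)$. \hfill$\square$

\section{Proof of the Converse}\label{app:conv}

Take a code of length $N$ and rate $R$. Define the random map
\begin{equation}
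V_i\triangleq h_i(Y^{i-1},\,\cdot\,,Y_{i+1}^N)\in\hat{\mc S}^{\mc Y},
\end{equation}
so that $\hat S_i=V_i(Y_i)$. Let $Q$ be uniform on $[N]$ and independent of everything else, and put $(S,A,X,V,Y)=(S_Q,A_Q,X_Q,V_Q,Y_Q)$. Then
\begin{equation}\label{eq:dist}
\E[d(S,V(Y))]=D^{(N)}.
\end{equation}

We first check that these variables satisfy \eqref{eq:law}. Let $G_i=(M,A^{i-1},Y^{i-1})$. The first $i$ channel uses affect the later ones only through $(M,A^i)$. Hence, for some kernel $\kappa_i$, the law of $(G_i,X_i,S_i,A_i,Y_i,Y_{i+1}^N)$ is
\begin{equation*}
P_{G_iX_i}(g,x)\,W(s,a,y|x)\,\kappa_i(y_{i+1}^N|g,a).
\end{equation*}
Sum this over the pairs $(g,y_{i+1}^N)$ that give $V_i=v$, and average over $i$. The result has the form $W(s,a,y|x)\,q(x,a,v)$, where $\sum_vq(x,a,v)=P_X(x)$ for every $a$. This is \eqref{eq:law}.

The rate is bounded by the usual chain-rule expansion; compare \cite[Appendix~E]{li}. Starting from Fano's inequality,
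\begin{subequations}
\begin{align}
(1-P_e^{(N)})NR-1&\le I(M;Y^N)=H(Y^N)-H(A^N,Y^N|M)+H(A^N|M,Y^N)\\
&=\sum_{i=1}^N\big[H(Y_i|Y^{i-1})-H(A_i,Y_i|G_i)+H(A_i|M,A^{i-1},Y^N)\big]\\
&\le\sum_{i=1}^N\big[H(Y_i)-H(A_i,Y_i|X_i)+H(A_i|X_i,V_i,Y_i)\big]\label{eq:c1}\\
&\le N\big[H(Y)-H(A,Y|X)+H(A|X,V,Y)\big]\label{eq:c2}\\
&=N\big[I(X;Y)-I(V;A|X,Y)\big]=NJ.\label{eq:c3}
\end{align}
\end{subequations}
In \eqref{eq:c1}, the middle term is unchanged because $G_i$ determines $X_i$ and the channel is memoryless. The last term can only grow, because $(X_i,V_i,Y_i)$ is a function of $(M,A^{i-1},Y^N)$. In \eqref{eq:c2}, the conditioning on $Q$ is dropped from the first and last terms, while the middle term is linear in the input distribution.

Now let $(R,D)$ be achievable, and apply this construction to a sequence of codes that achieves it. The alphabet $\hat{\mc S}^{\mc Y}$ does not depend on $N$, so the pairs $(P_X,P_{V|XA})$ converge along a subsequence. By continuity, \eqref{eq:dist} and \eqref{eq:c3}, the limit has $\E[d(S,V(Y))]\le D$ and $J\ge R$. It is the required member of $\mc P_D^*$. \hfill$\square$

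\end{document}
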